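\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newtheorem{hypothesis}{Assumption}
\renewcommand{\thehypothesis}{\Alph{hypothesis}}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\cA{\mathcal A}\def\cJ{\mathcal J}\def\cK{\mathcal K}\def\cL{\mathcal L}
\def\eps{\varepsilon}\def\one{\mathbf 1}

\begin{document}
\title{Scaling limits for non-reversible It\^o-L\'evy processes in random medium, and a Krylov estimate for stable-like processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider jump-diffusions in a stationary ergodic medium whose large jumps are $\alpha$-stable, with an intensity depending on the position and on the direction. We prove a quenched functional limit theorem in every dimension, with no reversibility and no mixing assumption. The main step is Krylov's $L^p$ estimate for stable-like processes with merely measurable coefficients and arbitrary ellipticity ratio. It also gives the Aleksandrov--Bakelman--Pucci estimate for all uniformly elliptic symmetric homogeneous kernels. An example shows that this estimate fails without homogeneity.\\
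\noindent{\bf Keywords}: It\^o-L\'evy processes; random medium; stochastic homogenization; Krylov estimate; nonlocal maximum principle.
\end{abstract}

\section{Introduction}

Let $Z$ be a rotation invariant $\alpha$-stable process in $\R^d$, with $0<\alpha<2$. Its law is unchanged by the rescaling $R^{-1}Z_{R^\alpha t}$. Now distort its jumps by a stationary ergodic field of invertible matrices:
\begin{equation}\label{sde}
X_t=\int_0^t\sigma(\tau_{X_{s-}}\omega)\,dZ_s .
\end{equation}
Does $R^{-1}X_{R^\alpha t}$ have a limit as $R\to\infty$, and what is its L\'evy measure? When $Z$ is a Brownian motion, the answer is the theorem of Papanicolaou and Varadhan \cite{PV} (see \cite{La} for random walks). The limit is a Brownian motion whose covariance is an average with respect to an invariant measure of the environment seen from the particle. That measure is not explicit. It is controlled by the Aleksandrov--Bakelman--Pucci (ABP) estimate or, in probabilistic terms, by Krylov's estimate \cite{Kr}.

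For long jumps, periodic media were treated by Franke \cite{Fr} and Schwab \cite{S1}. Rhodes and Vargas \cite{RV} took up the question for random media. They imposed reversibility, which makes the invariant measure explicit, and obtained convergence in probability with respect to the medium. Later work on ergodic media has mostly kept a reversible or product structure \cite{CCKW1,KPZ,JHMZ}. Non-reversible long-range walks were treated in \cite{CCKW2} under an independence assumption.

The obstacle in the general case is the lack of a nonlocal ABP estimate. The one of Caffarelli and Silvestre \cite{CS} involves local suprema of the right-hand side, so it does not detect that a set has small measure. The Krylov estimates of \cite{LM} need a nondegenerate Brownian part. The closest results are due to Guillen and Schwab \cite{GS}, who proved an estimate in terms of Lebesgue norms for kernels of the special form $z\cdot A(x)z/|z|^{d+\alpha+2}$, and to Schwab \cite{S2}, who deduced stochastic homogenization of nonlinear equations built on these kernels. This class does not contain the generator of \eqref{sde}. To our knowledge, both the estimate and the scaling limit have remained open for general kernels.

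We settle both questions for kernels $c(x,z/|z|)|z|^{-d-\alpha}$ with $c$ bounded above and below. The estimate requires no regularity of $c$ in either variable, and $c$ need not be even unless $\alpha=1$. In the limit theorem we may add a Brownian part, possibly degenerate, and change the small jumps at will.

The proof does not use convex envelopes. We smooth the law of the process at all scales. The smoothed law solves a Fokker--Planck equation whose coefficient is a conditional expectation of $c$. Since $c$ is bounded, the oscillations of this coefficient are square summable over the scales. The equation transfers this summability to the density, which forces an $L^q$ bound. Several earlier ideas lie behind this. De Philippis and Rindler \cite{DR} obtain absolute continuity by blowing up a measure at Lebesgue points of its coefficient. Square summability as a criterion for weights, and lacunary counterexamples, appear in \cite{FKP}. Testing a Fokker--Planck equation against a function of the density comes from \cite{BKR}, and running a convex function along a semigroup is the Bellman technique of \cite{PeV}.

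Section 2 contains the assumptions and the results. Sections 3 and 4 prove the Krylov estimate. The invariant measure is built in Section 5, the ergodic theorem is proved in Section 6, and the limit is identified in Section 7. The appendices contain two elementary lemmas, the ABP estimate and the counterexample.

\section{Statements of the problem}

\subsection*{Random medium}
\begin{definition}
A random medium is a compact metric space $\Omega$ with a continuous action $(\tau_x)_{x\in\R^d}$ and a Borel probability measure $\mu$ which is invariant and ergodic for this action.
\end{definition}
Any stationary ergodic field with values in a compact metric space and a fixed modulus of continuity can be realized in this way.

\subsection*{Structure of the coefficients}
Fix $d\ge1$, $\alpha\in(0,2)$ and $0<\lambda\le\Lambda$. Let $S$ be the unit sphere with its surface measure (the counting measure if $d=1$). Let $\cA$ be the set of measurable functions $c:S\to[\lambda,\Lambda]$, required to be even if $\alpha=1$. For $\theta\in S$ and $\varphi\in C_b^\infty(\R^d)$, put
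\begin{align*}
A_\theta\varphi(x)&=\int_0^\infty\big(\varphi(x+r\theta)-\varphi(x)-\one_{\alpha>1}\,r\theta\cdot\nabla\varphi(x)\big)\frac{dr}{r^{1+\alpha}}&&(\alpha\ne1),\\
A_\theta\varphi(x)&=\frac12\int_0^\infty\big(\varphi(x+r\theta)+\varphi(x-r\theta)-2\varphi(x)\big)\frac{dr}{r^{2}}&&(\alpha=1).
\end{align*}
For $c\in\cA$, the operator $L_c=\int_Sc(\theta)A_\theta\,d\theta$ generates the strictly stable process with L\'evy measure $c(z/|z|)|z|^{-d-\alpha}dz$.

Next fix $M\ge0$ and $\beta\in(\alpha,2]$, with $\beta\le1$ if $\alpha<1$. We call \emph{remainder} an operator
$$N\varphi(x)=\tfrac12{\rm tr}(\mathbf aD^2\varphi(x))+\mathbf b\cdot\nabla\varphi(x)+\int\big(\varphi(x+z)-\varphi(x)-\chi(z)z\cdot\nabla\varphi(x)\big)n'(dz),$$
where $n'$ is a signed measure and
\begin{equation}\label{rem}
|\mathbf a|+|\mathbf b|+\int(|z|^2\wedge|z|^\beta)\,|n'|(dz)\le M.
\end{equation}
If $\alpha<1$ we take $\chi=\one_{|z|\le1}$. If $\alpha\ge1$ we take $\chi=1$ and require $\mathbf b=0$. The generator in the environment $\omega$ is
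$$\cL^\omega\varphi(x)=\big(L_{c(\tau_x\omega)}+N(\tau_x\omega)\big)\varphi(x).$$

\begin{hypothesis}\label{hA}{\bf Ellipticity.} The function $c:\Omega\times S\to\R$ is measurable and $c(\omega)=c(\omega,\cdot)\in\cA$ for all $\omega$.
\end{hypothesis}

\begin{hypothesis}\label{hB}{\bf Remainder.} The $N(\omega)$ form a measurable family of remainders. The matrix $\mathbf a(\omega)$ and the jump measure
$n(\omega,dz)=c(\omega,z/|z|)|z|^{-d-\alpha}dz+n'(\omega,dz)$ are nonnegative.
\end{hypothesis}

\begin{hypothesis}\label{hC}{\bf Regularity.} For $\varphi\in C_b^\infty$, the map $\omega\mapsto\cL^\omega\varphi(0)$ is continuous. For each $\omega$, the martingale problem for $(\cL^\omega,C_b^\infty)$ is well posed.
\end{hypothesis}

\subsection*{Jump-diffusion processes in random medium}
Let $\P^\omega$ be the law of the solution $X$ started from $0$, and let $Y_t=\tau_{X_t}\omega$. Under Assumption \ref{hC}, the usual argument by tightness and uniqueness shows that $\P^\omega$ is continuous in $\omega$ and that $Y$ is a Feller process \cite[Ch.~4]{EK}. The jumps of $X$ have compensator $n(Y_{t-},dz)\,dt$ \cite[II.2.42]{JS}. Assumption \ref{hC} serves only these qualitative purposes.

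\subsection*{Main results}

\begin{theorem}\label{main}{\bf Quenched scaling limit.}
Under Assumptions \ref{hA}--\ref{hC}, the process $Y$ has exactly one invariant probability measure $\pi$ that vanishes on the translation invariant $\mu$-null sets. For $\mu$-almost every $\omega$, under $\P^\omega$, the process $(R^{-1}X_{R^\alpha t})_{t\ge0}$ converges in law as $R\to\infty$, in the Skorohod topology, to the stable process with generator $L_{\bar c}$, where
$$\bar c(\theta)=\int_\Omega c(\omega,\theta)\,\pi(d\omega).$$
If $N=0$, then $\pi$ has a density in $L^{q_0}(\mu)$ for some $q_0=q_0(d,\alpha,\lambda,\Lambda)>1$.
\end{theorem}

The underlying estimate involves neither a medium nor the Markov property.

\begin{definition}\label{adm}
A c\`adl\`ag adapted process $X$ with $X_0=0$ is \emph{admissible} if there are progressively measurable processes $c_s\in\cA$ and remainders $N_s$ such that
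$$\varphi(X_T)-\int_0^T(L_{c_s}+N_s)\varphi(X_s)\,ds$$
is a martingale for all $\varphi\in C_b^\infty$. It is \emph{stable-like} if $N_s=0$.
\end{definition}

\begin{theorem}\label{krylov}{\bf Krylov estimate.}
There are $p\in(1+d/\alpha,\infty)$ and $C<\infty$, depending only on $d,\alpha,\lambda,\Lambda$, such that for every stable-like process, every $T>0$ and every Borel function $f\ge0$,
$$\E\int_0^Tf(s,X_s)\,ds\le C\,T^{1-\frac{1+d/\alpha}{p}}\,\|f\|_{L^p([0,T]\times\R^d)}.$$
\end{theorem}

Let $\mathcal M^+\varphi(x)=\sup_{c\in\cA}L_c\varphi(x)$. A bounded upper semicontinuous function $u$ on $\R^d$ satisfies $\mathcal M^+u\ge-f$ in $D$ if $\mathcal M^+\varphi(x)\ge-f(x)$ whenever $\varphi\in C_b^\infty$ and $u-\varphi$ has a global maximum at $x\in D$. Viscosity subsolutions in the usual sense have this property.

\begin{corollary}\label{abp}{\bf ABP estimate.}
Let $D$ be an open subset of the unit ball $B_1$, and let $f\ge0$ be continuous on $\overline D$. If $\mathcal M^+u\ge-f$ in $D$ and $u\le0$ outside $D$, then
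$\sup u\le C\|f\|_{L^p(\overline D)}$, with $C=C(d,\alpha,\lambda,\Lambda)$.
\end{corollary}

The corollary is false for the full class of kernels of \cite{CS}, however close the ellipticity ratio is to $1$.

\begin{proposition}\label{counter}{\bf Homogeneity cannot be dropped.}
Let $\kappa\in(0,1)$. There are kernels $k_n(x,z)\in[1-\kappa,1+\kappa]$, smooth in $x$ and even in $z$, and functions $u_n\in C_b^\infty$ with $u_n\le0$ outside $B_1$ and $\liminf u_n(0)>0$, such that
$$\cL_nu_n(x):=\frac12\int\big(u_n(x+z)+u_n(x-z)-2u_n(x)\big)\frac{k_n(x,z)}{|z|^{d+\alpha}}\,dz\ge-C\one_{E_n}(x)$$
in $B_1$, where $C$ does not depend on $n$ and $|E_n|\to0$.
\end{proposition}

\begin{remark}
Theorem \ref{main} does not contain the theorem of \cite{RV}, where reversibility allows a drift for all $\alpha$ and more general tails. We do not treat singular spectral measures, or non-even kernels when $\alpha=1$, and our $p$ is not optimal. Corollary \ref{abp} is an estimate of the kind used in \cite{S2}, but we do not develop the nonlinear theory here.
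\end{remark}

\subsection*{Applications}
\begin{example}{\bf Stable stochastic integrals.}
Let $Z$ have L\'evy measure $|z|^{-d-\alpha}dz$ and be symmetric. Let $\sigma_s$ be a predictable matrix, bounded and with bounded inverse. Then $\int\sigma_s\,dZ_s$ is stable-like, with $c_s(\theta)=|\sigma_s^{-1}\theta|^{-d-\alpha}/|\det\sigma_s|$. So Theorem \ref{krylov} holds for every weak solution of $dX=\sigma(t,X_-)\,dZ$, $X_0=0$, with $\sigma$ measurable and uniformly elliptic.
\end{example}

\begin{example}{\bf It\^o-L\'evy equations.}
Let $\sigma,\varsigma$ be continuous matrix fields on $\Omega$, uniformly Lipschitz along orbits, with $\sigma$ invertible. Let $Z$ be a symmetric L\'evy process whose L\'evy measure differs from $|z|^{-d-\alpha}dz$ by a signed measure satisfying \eqref{rem}. Theorem \ref{main} applies to
$$dX_t=\sigma(\tau_{X_{t-}}\omega)\,dZ_t+\varsigma(\tau_{X_t}\omega)\,dB_t,$$
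and $\bar c(\theta)=\int|\sigma^{-1}\theta|^{-d-\alpha}|\det\sigma|^{-1}d\pi$. This answers the question asked about \eqref{sde}.
\end{example}

\section{Dissipation across scales}

Let $L_1$ be the operator $L_c$ with $c\equiv1$, let $P_t$ be its semigroup, and let $\Phi_t$ be the kernel of $P_t$. We use the classical facts
\begin{equation}\label{kernel}
\Phi_t(x)=t^{-d/\alpha}\Phi_1(t^{-1/\alpha}x),\qquad\Phi_1(x)\asymp(1+|x|)^{-d-\alpha},\qquad|D^k\Phi_1|\le C_k\Phi_1 .
\end{equation}
See \cite{BG} for the second one. The third follows from it, because $\partial_i\Phi_1$ is a multiple of $x_i$ times the stable density of dimension $d+2$.

In this section $\rho$ is a probability measure on $\R^d$ and $(\rho^\theta)_{\theta\in S}$ is a measurable family of measures with $\lambda\rho\le\rho^\theta\le\Lambda\rho$. If $\alpha=1$ we assume $\rho^\theta=\rho^{-\theta}$. For $t>0$, set
$$u=P_t\rho,\qquad v(\cdot,\theta)=P_t\rho^\theta,\qquad\gamma(x,\theta)=v(x,\theta)/u(x).$$
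Thus $\gamma(x,\cdot)\in\cA$. The function $u$ is positive, bounded and integrable. By \eqref{kernel}, with $r=t^{1/\alpha}$,
\begin{equation}\label{harnack}
u(x+z)\le C(1+|z|/r)^{d+\alpha}u(x),\qquad|D^ku|+|D^kv|\le C_kr^{-k}u .
\end{equation}
These bounds justify the differentiations and the uses of Fubini's theorem below.

For $\eps\in(0,1)$, put $q=1+\eps$ and $J(a,b)=(a-b)(a^\eps-b^\eps)/\eps$. We abbreviate $J_{xy}=J(u(x),u(y))$. The two quantities
\begin{align*}
\cJ(t)&=\iint\frac{J_{xy}}{|x-y|^{d+\alpha}}\,dx\,dy,\\
\cK(t)&=\int_S\iint u(y)^q\,\frac{(\gamma(x,\theta)-\gamma(y,\theta))^2}{|x-y|^{d+\alpha}}\,dx\,dy\,d\theta
\end{align*}
measure the oscillations of the density and of the coefficient. The point of the first lemma is that a factor $\eps$ appears with $\cJ$ but not with $\cK$.

\begin{lemma}\label{diss}{\bf Square summability.} For all $t,t_0>0$,
$$\frac d{dt}\|P_t\rho\|_q^q=-\frac{q\eps}2\cJ(t),\qquad\int_{t_0}^\infty\cK(t)\,dt\le6\Lambda^2|S|\,\|P_{t_0}\rho\|_q^q.$$
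\end{lemma}

\begin{proof}
The derivative equals $q\int u^\eps L_1u$, and symmetrization gives the identity. In particular,
\begin{equation}\label{Jint}
\eps\int_{t_0}^\infty\cJ(t)\,dt\le2\|P_{t_0}\rho\|_q^q .
\end{equation}

Fix $\theta$, and write $u_x,v_x,\gamma_x,\dots$ for values at $x$. Put $w=u^{1-\eps}$, $k=v/w=\gamma u^\eps$, and
$$F=F(u,v)=v^2/w=\gamma^2u^q.$$
Then $\partial_vF=2k$ and $\partial_uF=-k^2w'(u)$. By concavity of $u\mapsto w(u)$,
\begin{align*}
F_y-F_x&-(\partial_uF)_x(u_y-u_x)-(\partial_vF)_x(v_y-v_x)\\
&\ge F_y-F_x+k_x^2(w_y-w_x)-2k_x(v_y-v_x)=w_y(k_y-k_x)^2 .
\end{align*}
Since $\partial_tu=L_1u$ and $\partial_tv=L_1v$, it follows that
$$\partial_tF(x)\le L_1F(x)-\int w_y(k_y-k_x)^2|x-y|^{-d-\alpha}dy.$$
We integrate in $x$ and $t$, using $\int L_1F=0$ and $0\le F\le\Lambda^2u^q$:
\begin{equation}\label{bell}
\int_{t_0}^\infty\iint\frac{w_y(k_y-k_x)^2}{|x-y|^{d+\alpha}}\,dx\,dy\,dt\le\Lambda^2\|P_{t_0}\rho\|_q^q .
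\end{equation}
Finally $u_y^\eps(\gamma_y-\gamma_x)=(k_y-k_x)+\gamma_x(u_x^\eps-u_y^\eps)$. So Lemma \ref{elem}(ii) gives
$$u_y^q(\gamma_y-\gamma_x)^2\le2w_y(k_y-k_x)^2+2\Lambda^2\eps J_{xy}.$$
Combine this with \eqref{Jint} and \eqref{bell}, and integrate over $\theta$.
\end{proof}

\begin{lemma}\label{coer}{\bf Coercivity.}
There are $\eps_0>0$ and $C_0<\infty$, depending only on $d,\alpha,\lambda,\Lambda$, such that for $\eps\le\eps_0$ and $h=u^\eps/\eps$,
$$-\int_S\int v(x,\theta)\,A_\theta h(x)\,dx\,d\theta\ \ge\ \frac\lambda4\,\cJ(t)-C_0\,\cK(t).$$
\end{lemma}

\begin{proof}
$\bullet$ Step 1: \emph{the positive part.} Let $G=u^q/q$ and
$$B(x,y)=G_y-G_x-u_x(h_y-h_x).$$
As a function of $u_y$, this has derivative $u_y^{\eps-1}(u_y-u_x)$, so $B\ge0$. Moreover $B(x,y)+B(y,x)=J_{xy}$ and $u\nabla h=\nabla G$. The left-hand side in the lemma therefore equals
$$\iint\gamma\Big(x,\frac{y-x}{|y-x|}\Big)\frac{B(x,y)}{|x-y|^{d+\alpha}}\,dx\,dy-I\ \ge\ \frac\lambda2\cJ-I,$$
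where $I=\int_S\int\gamma(x,\theta)A_\theta G(x)\,dx\,d\theta$. For $\alpha=1$ we have used that $\gamma$ is even.

$\bullet$ Step 2: \emph{a bilinear form for $I$.} If $\alpha\ne1$, a change of variable gives Marchaud's formula
$$(2^\alpha-2)A_\theta G(x)=\int_0^\infty\big(G(x+2r\theta)-2G(x+r\theta)+G(x)\big)\frac{dr}{r^{1+\alpha}}.$$
If $\alpha=1$, $A_\theta$ is already an integral of second differences. In both cases we move one difference onto $\gamma(\cdot,\theta)$ by a translation in $x$, and obtain
\begin{equation}\label{bil}
|I|\le C_\alpha\int_S\int_0^\infty\int\delta\,|G_y-G_x|\,dx\,\frac{dr}{r^{1+\alpha}}\,d\theta,
\qquad\delta=|\gamma(x',\theta)-\gamma(x,\theta)|.
\end{equation}
Here $y=x+r\theta$, and $x'=x-r\theta$ if $\alpha\ne1$, while $x'=y$ if $\alpha=1$.

Let $\eta=\lambda/(12C_\alpha)$. We apply Lemma \ref{elem}(i), and then Lemma \ref{elem}(iii) twice, using $\delta\le\Lambda$. There are constants $K_1,K_2$, independent of $\eps$, such that for $\eps$ small enough
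\begin{align*}
\delta\,|G_y-G_x|&\le\eta J_{xy}+\eta^{-1}\delta^2(u_x\vee u_y)^q\\
&\le2\eta J_{xy}+K_1\delta^2u_x^q\\
&\le2\eta J_{xy}+\eta J_{xx'}+K_2\,\delta^2(u_x\wedge u_{x'})^q .
\end{align*}
In polar coordinates, the first two terms of the last line contribute $3\eta C_\alpha\cJ=\lambda\cJ/4$ to \eqref{bil}.

$\bullet$ Step 3: \emph{from one direction to all directions.} The last term involves $\gamma(\cdot,\theta)$ only along the direction $\theta$. For any point $\zeta$,
$$\delta^2(u_x\wedge u_{x'})^q\le2u_x^q\big(\gamma(x,\theta)-\gamma(\zeta,\theta)\big)^2+2u_{x'}^q\big(\gamma(x',\theta)-\gamma(\zeta,\theta)\big)^2 .$$
Average over $\zeta$ in the ball of radius $r$ centered at $(x+x')/2$, and integrate in $x$. This gives
$$\int\delta^2(u_x\wedge u_{x'})^q\,dx\le\frac C{r^d}\iint_{|x-\zeta|\le2r}u_x^q\big(\gamma(x,\theta)-\gamma(\zeta,\theta)\big)^2dx\,d\zeta .$$
Since $\gamma$ does not depend on $r$, integration against $r^{-1-\alpha}dr\,d\theta$ gives at most $C\cK$. This is where the homogeneity of the kernel is essential.
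\end{proof}

\section{The Krylov estimate}

\begin{proposition}\label{Lq}
There are $\eps\in(0,\frac\alpha{2(d+\alpha)}]$ and $C$, depending only on $d,\alpha,\lambda,\Lambda$, and $t_0\ge1$, depending also on $M,\beta$, with the following property. If $X$ is admissible and $\rho_s$ is the law of $X_s$, then
\begin{equation}\label{eqLq}
\int_0^T\|P_{t_0}\rho_s\|_q^q\,ds\le C\,T^{1-d\eps/\alpha}\qquad\text{for all }T\ge t_0.
\end{equation}
If $X$ is stable-like, this holds for every $t_0>0$, with the same $C$.
\end{proposition}

\begin{proof}
Let $\eps\le\min(\eps_0,\frac\alpha{2(d+\alpha)})$, to be fixed below. We apply Section 3 to $\rho_s$ and $\rho_s^\theta(dx)=\E[c_s(\theta);X_s\in dx]$, and add the index $s$ to the notation. Set
$$W(t)=\int_0^T\|P_t\rho_s\|_q^q\,ds,\qquad\bar\cJ(t)=\int_0^T\cJ_s(t)\,ds,\qquad\bar\cK(t)=\int_0^T\cK_s(t)\,ds.$$
The function $W$ is nonincreasing, and $W(t)\le T\|\Phi_t\|_q^q\le CTt^{-d\eps/\alpha}<\infty$.

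$\bullet$ Step 1: \emph{the Fokker--Planck equation.} Fix $t$. Definition \ref{adm}, applied to $\varphi=\Phi_t(x-\cdot)$, gives
$$u_s(x)=\Phi_t(x)+\int_0^s\E\big[(L_{c_{s'}}+N_{s'})\Phi_t(x-\cdot)(X_{s'})\big]\,ds'.$$
The integrand is bounded in $L^1(dx)\cap L^\infty(dx)$, uniformly in $s'$. So the chain rule applies, and with $h_s=u_s^\eps/\eps$ we get
\begin{equation}\label{FP}
\frac{\|u_T\|_q^q-\|\Phi_t\|_q^q}{q\eps}=\int_0^T\!\!\int_S\int v_s\,A_\theta h_s\,dx\,d\theta\,ds+\int_0^T\E\big[N_sP_th_s(X_s)\big]ds .
\end{equation}
We have used that $A_\theta$ commutes with $P_t$, and that $\Phi_t$ is even.

$\bullet$ Step 2: \emph{the remainder.} Let $t\ge1$, $r=t^{1/\alpha}$ and $H=P_th_s$. By \eqref{harnack} and $(d+\alpha)\eps\le\alpha/2$,
$$H(x+z)\le C(1+|z|/r)^{\alpha/2}H(x),\qquad r|\nabla H|+r^2|D^2H|\le CH.$$
Indeed, these bounds hold for $h_s$ and are preserved by convolution. Lemma \ref{reg} gives $|N_sH|\le CMt^{-\beta/\alpha}H$. Also $\E H(X_s)=\int u_sh_s=\|u_s\|_q^q/\eps$. Hence the last term of \eqref{FP} is at most $CM\eps^{-1}t^{-\beta/\alpha}W(t)$ in absolute value. For a stable-like process it vanishes for all $t>0$.

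$\bullet$ Step 3: \emph{absorption.} By \eqref{FP} and Lemma \ref{coer},
$$\frac\lambda4\bar\cJ(t)\le C_0\bar\cK(t)+\frac C\eps\,t^{-d\eps/\alpha}+\frac{CM}\eps\,t^{-\beta/\alpha}W(t).$$
Multiply by $2q\eps/\lambda$, integrate over $t\in[t_0,T]$, and use both parts of Lemma \ref{diss}:
$$W(t_0)-W(T)\le C_1\eps\,W(t_0)+CT^{1-d\eps/\alpha}+C_2M\,t_0^{1-\beta/\alpha}\,W(t_0).$$
Here $C_1=C_1(d,\alpha,\lambda,\Lambda)$ does not depend on $\eps$. Fix $\eps$ with $C_1\eps\le1/4$, and then $t_0\ge1$ with $C_2Mt_0^{1-\beta/\alpha}\le1/4$. In the stable-like case the last term is absent and $t_0$ is arbitrary. Since $W(t_0)<\infty$ and $W(T)\le CT^{1-d\eps/\alpha}$, the estimate follows.
\end{proof}

From now on $\eps$ is fixed, and $p=q/\eps$ is the conjugate exponent of $q$. Note that $p>1+d/\alpha$.

\begin{proof}[Proof of Theorem \ref{krylov}]
Let $f\ge0$ be continuous with compact support. By H\"older's inequality and \eqref{eqLq},
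$$\E\int_0^Tf(s,X_s)\,ds=\lim_{t_0\to0}\int_0^T\!\!\int f(s,x)\,P_{t_0}\rho_s(x)\,dx\,ds\le C\,T^{(1-d\eps/\alpha)/q}\,\|f\|_p.$$
The exponent equals $1-(1+d/\alpha)/p$. Thus the measure $\rho_s(dx)\,ds$ has a density in $L^q$ with the corresponding bound, and the estimate extends to Borel functions.
\end{proof}

We shall also need a tail bound. Take a smooth $\varphi$ with $0\le\varphi\le1$, $\varphi(0)=0$ and $\varphi=1$ outside $B_1$. Optional stopping for $\varphi(\cdot/r)$ and Lemma \ref{reg} give, for every admissible process,
\begin{equation}\label{tail}
\P\Big(\sup_{s\le T}|X_s|\ge r\Big)\le C\,T\,r^{-\alpha},\qquad r\ge1.
\end{equation}

\section{Environment as seen from the particle}

For a function $f$ on $\Omega$, write $P_tf(\omega)=\int f(\tau_x\omega)\Phi_t(x)\,dx$.

\begin{proposition}\label{inv}
The process $Y$ has an invariant probability measure $\pi$ such that
\begin{equation}\label{pibound}
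\int P_{t_0}f\,d\pi\le C\|f\|_{L^{2p}(\mu)}\qquad\text{for all Borel }f\ge0.
\end{equation}
In particular, $\pi$ vanishes on translation invariant $\mu$-null sets. If $N=0$, then $\pi$ has a density in $L^{2p/(2p-1)}(\mu)$.
\end{proposition}

\begin{proof}
Let $\pi_T$ be the average over $s\in[0,T]$ of the law of $Y_s$ when $Y_0$ has law $\mu$. Since $Y$ is Feller and $\Omega$ is compact, any weak limit point $\pi$ as $T\to\infty$ is invariant.

Under $\P^\omega$ the process $X$ is admissible. For $T\ge\max(t_0,1)$, put $R=T^{1/\alpha}$ and $\bar u^\omega=T^{-1}\int_0^TP_{t_0}\rho_s\,ds$. By \eqref{eqLq}, \eqref{tail} and \eqref{kernel}, uniformly in $\omega$,
$$\|\bar u^\omega\|_q\le CR^{-d/p},\qquad\int_{|x|\ge2^kR}\bar u^\omega\le C2^{-k\alpha}\quad(k\ge0).$$
Let $f\ge0$ be continuous. Split $\R^d$ into $B_R$ and the annuli $B_{2^kR}\setminus B_{2^{k-1}R}$. On each piece apply the Cauchy--Schwarz inequality with respect to $\bar u^\omega dx$, and then H\"older's inequality:
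$$\int f(\tau_x\omega)\,\bar u^\omega(x)\,dx\le C\sum_{k\ge0}2^{-k\alpha/2}\Big(R^{-d}\int_{B_{2^kR}}f(\tau_x\omega)^{2p}\,dx\Big)^{1/(2p)}.$$
Integrate with respect to $\mu$. Jensen's inequality and stationarity give
$$\int P_{t_0}f\,d\pi_T\le C\|f\|_{L^{2p}(\mu)}\sum_{k\ge0}2^{-k(\alpha-d/p)/2}.$$
The series converges, and $P_{t_0}f$ is continuous. This proves \eqref{pibound} for continuous $f$, hence for Borel $f$. If $E$ is translation invariant then $P_{t_0}\one_E=\one_E$, which gives the second claim. If $N=0$, the constant is uniform in $t_0$, and we let $t_0\to0$ for continuous $f$.
\end{proof}

\section{Ergodic problems}

\begin{theorem}\label{erg}{\bf Quenched ergodic theorem.}
Let $\pi$ be any invariant probability measure of $Y$ that vanishes on translation invariant $\mu$-null sets, and let $f$ be bounded and Borel. For $\mu$-almost every $\omega$,
$$\frac1T\int_0^Tf(Y_s)\,ds\longrightarrow\int f\,d\pi\qquad\P^\omega\text{-almost surely}.$$
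In particular, such a measure $\pi$ is unique.
\end{theorem}

\begin{proof}
Let $m(\omega)$ be the $\P^\omega$-expectation of the upper limit of these averages. Let $\mathcal G$ be the set of $\omega$ for which the averages converge to $m(\omega)$, $\P^\omega$-almost surely. By Birkhoff's theorem for stationary Markov processes, $\pi(\mathcal G)=1$ and $\int m\,d\pi=\int f\,d\pi$. Let $\Gamma(\omega,\omega')$ equal $0$ if $\omega'\in\mathcal G$ and $m(\omega')=m(\omega)$, and $1$ otherwise.

$\bullet$ Step 1: \emph{jumps preserve the limit.} Start $Y$ from $\pi$. The limit of the averages is not changed by a time shift. So the strong Markov property gives $\Gamma(Y_0,Y_\varsigma)=0$ almost surely on $\{\varsigma<\infty\}$, for every stopping time $\varsigma$. Apply this to the successive times at which $X$ jumps by more than $1$. The compensation formula yields
$$\E\int_0^1\int_{|z|>1}\Gamma(Y_0,\tau_zY_s)\,n(Y_s,dz)\,ds=0 .$$
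For fixed $s$, we have $m(Y_s)=m(Y_0)$ almost surely, and $Y_s$ has law $\pi$. Hence, for $\pi$-almost every $\omega$, the set
$$D_\omega=\{z:\ |z|>1,\ \Gamma(\omega,\tau_z\omega)=1\}$$
is $n(\omega,\cdot)$-null. On this set $|n'|(\omega,dz)\ge\lambda|z|^{-d-\alpha}dz$, so \eqref{rem} gives
$$\int_{D_\omega}|z|^{\beta-\alpha-d}\,dz\le M/\lambda .$$
Since $\beta>\alpha$, it follows that $|D_\omega\cap B_R|=o(R^d)$.

$\bullet$ Step 2: \emph{from $\pi$ to $\mu$.} Put $\bar m=\int m\,d\mu$. Let $\Omega_0$ be the set of $\omega$ such that, for each of the three bounded functions $g=\one_{\mathcal G}$, $m$ and $|m-\bar m|$,
$$\frac1{|B_R|}\int_{B_R}g(\tau_z\omega)\,dz\longrightarrow\int g\,d\mu .$$
This set is translation invariant, and $\mu(\Omega_0)=1$ by the spatial ergodic theorem. Thus $\pi(\Omega_0)=1$. For $\pi$-almost every $\omega$, Step 1 shows that the three limits are $1$, $m(\omega)$ and $|m(\omega)-\bar m|$. Therefore $\mu(\mathcal G)=1$, and $m=\bar m$ both $\pi$-almost everywhere and $\mu$-almost everywhere. Finally $\bar m=\int m\,d\pi=\int f\,d\pi$.
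\end{proof}

\section{Tightness and homogenization}

We now prove Theorem \ref{main}. The statements on $\pi$ are contained in Proposition \ref{inv} and Theorem \ref{erg}. Put $X^R_t=R^{-1}X_{R^\alpha t}$.

{\bf 1) Tightness.} The bound \eqref{tail} is uniform in $\omega$. By the strong Markov property, for every bounded stopping time $\varsigma$ of $X^R$, every $h>0$ and every $r\ge1/R$,
$$\P^\omega\Big(\sup_{s\le h}|X^R_{\varsigma+s}-X^R_\varsigma|\ge r\Big)\le C\,h\,r^{-\alpha}.$$
Aldous' criterion \cite[VI.4.5]{JS} gives tightness as $R\to\infty$, for every $\omega$.

{\bf 2) Identification of the limit.} Let $e_\xi(x)=e^{i\xi\cdot x}$, $\psi_c(\xi)=L_ce_\xi(0)$ and $\psi^R(\omega,\xi)=R^\alpha\cL^\omega e_{\xi/R}(0)$. By homogeneity of $L_c$ and Lemma \ref{reg},
$$\sup_\omega|\psi^R(\omega,\xi)-\psi_{c(\omega)}(\xi)|\le C(\xi)R^{\alpha-\beta}\longrightarrow0.$$
Apply Theorem \ref{erg} to $\omega\mapsto\psi_{c(\omega)}(\xi)$ for rational $\xi$. The functions $\psi_c$, $c\in\cA$, are equicontinuous, and $\psi_c$ is linear in $c$. So for $\mu$-almost every $\omega$, $\P^\omega$-almost surely and for all $\xi$ and $t$,
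$$\Psi^R_t(\xi):=\int_0^t\psi^R(Y_{R^\alpha s},\xi)\,ds\longrightarrow t\,\psi_{\bar c}(\xi).$$
The process $\exp(i\xi\cdot X^R_t-\Psi^R_t(\xi))$ is a martingale, bounded on finite time intervals uniformly in large $R$. Let $(\mathcal F^R_t)$ be the filtration of $X^R$. For $t_1<t_2$, bounded convergence gives
$$\E^\omega\big[e^{i\xi\cdot(X^R_{t_2}-X^R_{t_1})}\,\big|\,\mathcal F^R_{t_1}\big]\longrightarrow e^{(t_2-t_1)\psi_{\bar c}(\xi)}\quad\text{in }L^1(\P^\omega).$$
By induction, the finite-dimensional distributions converge to those of the L\'evy process with generator $L_{\bar c}$. \qed

\appendix
\section{Auxiliary lemmas}

\begin{lemma}\label{elem}
Let $0<\eps<1$, $q=1+\eps$ and $a\ge b>0$.
\begin{enumerate}
\item[(i)] $(a^q/q-b^q/q)^2\le a^qJ(a,b)$.
\item[(ii)] $a^{1-\eps}(a^\eps-b^\eps)^2\le\eps J(a,b)$.
\item[(iii)] For every $\eta>0$ there are $K$ and $\eps_1>0$, depending only on $\eta$, such that $a^q\le Kb^q+\eta J(a,b)$ whenever $\eps\le\eps_1$.
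\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the Cauchy--Schwarz inequality, $(\int_b^as^\eps ds)^2\le\int_b^as^{\eps-1}ds\int_b^as^qds$.

(ii) We have $a^{1-\eps}(a^\eps-b^\eps)\le a-b$.

(iii) Choose $\ell\ge2$ with $\log\ell\ge4/\eta$, and put $K=\ell^2$ and $\eps_1=1/\log\ell$. If $a\le\ell b$, then $a^q\le Kb^q$. Otherwise
$$J(a,b)\ge a^q(1-\ell^{-1})\frac{1-\ell^{-\eps}}\eps\ge\frac{\log\ell}4\,a^q.\qedhere$$
\end{proof}

\begin{lemma}\label{reg}
Let $r\ge1$ and $x\in\R^d$. Suppose that $|\varphi(x+z)|\le(1+|z|/r)^{\alpha/2}$ for all $z$, and that $r|\nabla\varphi|+r^2|D^2\varphi|\le1$ on $B_r(x)$. Then, for every $c\in\cA$ and every remainder $N$,
$$|L_c\varphi(x)|\le Cr^{-\alpha},\qquad|N\varphi(x)|\le CMr^{-\beta}.$$
\end{lemma}

\begin{proof}
For $L_c$, split the integral at $|z|=r$ and use Taylor's formula. For $N$, the local terms are bounded by $CMr^{-2}$ if $\alpha\ge1$ and by $CMr^{-1}$ if $\alpha<1$. The integrand is at most $C|z|^2/r^2$ when $|z|\le1$. When $|z|>1$, put $y=|z|/r$. The integrand is then at most $C\min(y^2,y)$ if $\alpha\ge1$, and at most $C\min(y,y^{\alpha/2})$ if $\alpha<1$. In both cases this is at most $Cy^\beta$, and \eqref{rem} concludes.
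\end{proof}

\section{Proofs of Section 2}

\begin{proof}[Proof of Corollary \ref{abp}]
Writing $e^{-s}=\int_s^\infty e^{-T}dT$, we deduce from Theorem \ref{krylov} that
\begin{equation}\label{res}
\E\int_0^\infty e^{-s}g(x+X_s)\,ds\le C\|g\|_p
\end{equation}
for all stable-like $X$, all $x$ and all $g\ge0$. We use this to build a smooth barrier.

Fix $\eta\in(0,1)$. Choose $0\le g\in C_c^\infty$ with $g>f$ on $\overline D$ and $\|g\|_p\le\|f\|_{L^p(\overline D)}+\eta$. Then choose a mollifier $\varrho$ with $g*\varrho>f$ on $\overline D$. Let $\cA_0$ be a countable weak-$*$ dense subset of $\cA$, and let $P^c_s$ be the semigroup of $L_c$. For $h>0$, the contraction principle gives a bounded Borel function $V\ge0$ such that
$$V=\sup_{c\in\cA_0}\Big(\int_0^he^{-s}P_s^cg\,ds+e^{-h}P_h^cV\Big).$$
Pick a Borel map $x\mapsto c_x\in\cA_0$ attaining the supremum up to $\eta(1-e^{-h})$. Consider the process which, on each interval $[jh,(j+1)h]$, runs with generator $L_{c_y}$, where $y$ is its position at time $jh$. Up to a translation it is stable-like. Iterating the equation for $V$ and using \eqref{res}, we get $V\le C\|g\|_p+\eta$.

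The derivatives of $w=V*\varrho$ are bounded uniformly in $h$, and for all $c\in\cA_0$,
$$w\ge\int_0^he^{-s}P_s^c(g*\varrho)\,ds+e^{-h}P_h^cw.$$
Expanding in $h$ gives $L_cw\le w-g*\varrho+O(h)$, uniformly in $c$ and $x$. For small $h$ we thus have $\mathcal M^+w<\|w\|_\infty-f$ on $\overline D$.

Take $\phi\in C_c^\infty$ with $0\le\phi\le1$ and $\phi=1$ on $B_2$. Then $\mathcal M^+\phi\le-\kappa_0$ on $\overline{B_1}$ for some $\kappa_0=\kappa_0(d,\alpha,\lambda)>0$. The function $\varphi=w+\|w\|_\infty\phi/\kappa_0$ is nonnegative and satisfies $\mathcal M^+\varphi<-f$ on $\overline D$. If $u-\varphi$ were positive somewhere, it would attain its maximum in $D$, contradicting $\mathcal M^+u\ge-f$. Hence $u\le\varphi\le C(\|g\|_p+\eta)$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Let $b\ge3$ be an integer, to be chosen. Define
\begin{align*}
k_n(x,z)&=1+\kappa\sum_{i=1}^n\cos(b^ix_1)\,\one_{\{1\le b^i|z_1|<2\}},\\
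U_n(x)&=-\sum_{j=1}^nb^{-j\alpha}\cos(b^jx_1).
\end{align*}
The indicators have disjoint supports, so $|k_n-1|\le\kappa$. Also $U_n$ is bounded uniformly in $n$. Integrating out $z_2,\dots,z_d$ produces a constant $C_*>0$ such that
$$\cL_nU_n=e_*\sum_{j\le n}\cos(b^jx_1)+\kappa\sum_{i,j\le n}e_{j-i}\cos(b^ix_1)\cos(b^jx_1),$$
where
$$e_*=C_*\int_0^\infty\frac{1-\cos r}{r^{1+\alpha}}\,dr,\qquad e_m=C_*\,b^{-m\alpha}\int_1^2\frac{1-\cos(b^mr)}{r^{1+\alpha}}\,dr.$$
The number $e_0>0$ does not depend on $b$. We have $e_m\le Cb^{-m\alpha}$ for $m>0$, and $e_m\le Cb^{-|m|(2-\alpha)}$ for $m<0$. Fix $b$ so large that $\sum_{m\ne0}e_m\le e_0/8$. Then $|\cL_nU_n|\le Cn$, and
$$\cL_nU_n\ge\frac38\kappa e_0n+Z_n,\qquad Z_n=\sum_{j\le n}\Big(e_*\cos(b^jx_1)+\frac{\kappa e_0}2\cos(2b^jx_1)\Big).$$
By orthogonality, $\int_{B_1}Z_n^2\le Cn$. So the set $E_n=\{x\in B_1:|Z_n|>\kappa e_0n/8\}$ has measure at most $C/n$. The function $V_n=4U_n/(\kappa e_0n)$ satisfies $\|V_n\|_\infty\le C/n$, and $\cL_nV_n\ge1-C\one_{E_n}$ in $B_1$.

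Take $\phi\in C_c^\infty(B_1)$ with $\phi(0)>0$, small enough in $C^2$ that $|\cL_n\phi|\le1$ for all $n$. Then $u_n=\phi+V_n-\|V_n\|_\infty$ has the required properties.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BG} R.~Blumenthal, R.~Getoor, Some theorems on stable processes, Trans. Amer. Math. Soc. 95 (1960).
\bibitem{BKR} V.~Bogachev, N.~Krylov, M.~R\"ockner, Regularity of invariant measures: the case of non-constant diffusion part, J. Funct. Anal. 138 (1996).
\bibitem{CS} L.~Caffarelli, L.~Silvestre, Regularity theory for fully nonlinear integro-differential equations, Comm. Pure Appl. Math. 62 (2009).
\bibitem{CCKW1} X.~Chen, Z.-Q.~Chen, T.~Kumagai, J.~Wang, Homogenization of symmetric stable-like processes in stationary ergodic media, SIAM J. Math. Anal. 53 (2021).
\bibitem{CCKW2} X.~Chen, Z.-Q.~Chen, T.~Kumagai, J.~Wang, Quenched invariance principle for long range random walks in balanced random environments, Ann. Inst. H. Poincar\'e Probab. Statist. 57 (2021).
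\bibitem{DR} G.~De Philippis, F.~Rindler, On the structure of $\mathcal A$-free measures and applications, Ann. of Math. 184 (2016).
\bibitem{EK} S.~Ethier, T.~Kurtz, Markov Processes: Characterization and Convergence, Wiley, 1986.
\bibitem{FKP} R.~Fefferman, C.~Kenig, J.~Pipher, The theory of weights and the Dirichlet problem for elliptic equations, Ann. of Math. 134 (1991).
\bibitem{Fr} B.~Franke, A functional non-central limit theorem for jump-diffusions with periodic coefficients driven by stable L\'evy-noise, J. Theoret. Probab. 20 (2007).
\bibitem{GS} N.~Guillen, R.~Schwab, Aleksandrov--Bakelman--Pucci type estimates for integro-differential equations, Arch. Ration. Mech. Anal. 206 (2012).
\bibitem{JS} J.~Jacod, A.~Shiryaev, Limit Theorems for Stochastic Processes, 2nd ed., Springer, 2003.
\bibitem{JHMZ} X.~Jin, W.~Huo, L.~Ma, Z.~Zhang, Periodic and stochastic homogenization of general nonlocal operators with oscillating coefficients, arXiv:2604.12845.
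\bibitem{KPZ} M.~Kassmann, A.~Piatnitski, E.~Zhizhina, Homogenization of L\'evy-type operators with oscillating coefficients, SIAM J. Math. Anal. 51 (2019).
\bibitem{Kr} N.~Krylov, Controlled Diffusion Processes, Springer, 1980.
\bibitem{La} G.~Lawler, Weak convergence of a random walk in a random environment, Comm. Math. Phys. 87 (1982).
\bibitem{LM} J.-P.~Lepeltier, B.~Marchal, Probl\`eme des martingales et \'equations diff\'erentielles stochastiques associ\'ees \`a un op\'erateur int\'egro-diff\'erentiel, Ann. Inst. H. Poincar\'e B 12 (1976).
\bibitem{PV} G.~Papanicolaou, S.~R.~S.~Varadhan, Diffusions with random coefficients, in Statistics and Probability: Essays in Honor of C.~R.~Rao, North-Holland, 1982.
\bibitem{PeV} S.~Petermichl, A.~Volberg, Heating of the Ahlfors--Beurling operator: weakly quasiregular maps on the plane are quasiregular, Duke Math. J. 112 (2002).
\bibitem{RV} R.~Rhodes, V.~Vargas, Scaling limits for symmetric It\^o-L\'evy processes in random medium, Stochastic Process. Appl. 119 (2009).
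\bibitem{S1} R.~Schwab, Periodic homogenization for nonlinear integro-differential equations, SIAM J. Math. Anal. 42 (2010).
\bibitem{S2} R.~Schwab, Stochastic homogenization for some nonlinear integro-differential equations, Comm. Partial Differential Equations 38 (2013).
\end{thebibliography}
\end{document}
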